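# Limit and Optimal Rate of the Filter Equation for Multiple Timescale Systems with Arbitrarily Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuous time filter of a fully coupled diffusion with slow, intermediate and fast timescales. The observation noise may be correlated with both components of the signal, and the slow coefficients may grow polynomially in the fast variable. The slow marginal of the filter converges in law, at rate $\epsilon$, to the filter of the homogenized signal observed through a family of additional channels. We give a necessary and sufficient condition for this limit to be the usual averaged filter. Under that condition the pathwise error is of order $\epsilon$ in every $L^p$. If the fast process is not driven by the observation noise, the condition always holds and the bound is uniform on compact time intervals. Examples show that the rates are optimal and that the averaged filter can be the wrong limit.

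## 1. Introduction

We determine the limit of the nonlinear filter, and the speed at which it is reached, for the system of stochastic differential equations (SDEs)

$$
\begin{aligned}
dX_t&=(b+\epsilon^{-1}b_I)\,dt+\sigma_0\,dW_t+\sigma_1\,dB_t,\\
dZ_t&=(\epsilon^{-2}f+\epsilon^{-1}f_I)\,dt+\epsilon^{-1}(g_0\,dW_t+g_1\,dB_t),\\
dY_t&=h\,dt+dB_t,\qquad Y_0=0 .
\end{aligned}\tag{1.1}
$$

Here $\epsilon\in(0,1)$, $W$ and $B$ are independent Brownian motions, and all coefficients are evaluated at $(X_t,Z_t)\in\mathbb R^m\times\mathbb R^n$. Only $Y$ is observed. The matrices $\sigma_1$ and $g_1$ correlate the observation noise with the slow process $X$ and the fast process $Z$. We write $\pi_t^{\epsilon,x}$ for the conditional law of $X_t$ given the observations up to time $t$.

As $\epsilon\to0$, the slow process converges in law to a diffusion [PV03, RX21]. This suggests replacing $\pi^{\epsilon,x}$ by the averaged filter $\pi^0$, which solves a filter equation with homogenized coefficients driven by the actual observations. The replacement needs justification, since conditional laws are not continuous under weak convergence [Gog94].

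Kushner [Kus90, Chapter 6] justified it for uncorrelated systems with two timescales. Imkeller, Namachchivaya, Perkowski and Yeong [INPY13] obtained the rate $\epsilon$, in our scaling, at a fixed time, without intermediate scale or correlation. Beeson, Namachchivaya and Perkowski [BNP20] extended that estimate to $\sigma_1\ne0$. They still take $b_I=0$, and their coefficients are bounded with up to eight derivatives in $x$ and four in $z$. Correlated Lévy noise is treated in [Qia19], and a related problem for conditional McKean–Vlasov equations in [Zit23].

The closest work is [BNP22], also by Beeson, Namachchivaya and Perkowski. It allows $b_I\neq0$ and $\sigma_1\ne0$, with $f_I=0$ and a fast noise independent of the other noises. It proves that $\pi^{\epsilon,x}-\pi^0\to0$ in probability, without a rate. The drift $f$ is bounded, and $b$, $b_I$ and the slow diffusion matrix must decay faster than $|z|^{-2}$. Either four derivatives in $x$ or ellipticity of the limit is also required. To our knowledge, no rate was known for $b_I\ne0$, and the limit had not been identified for $g_1\neq0$.

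**Theorem (Main Result).** *Under the assumptions of Theorem 2.1, which include no decay in $z$ and no ellipticity of the limit, the following hold.*

1. *For arbitrary $\sigma_1$ and $g_1$, $\pi^{\epsilon,x}$ converges in law to an explicit filter $\pi^\infty$. At fixed times the rate is $\epsilon$.*
2. *$\pi^{\epsilon,x}-\pi^0\to0$ in probability for every initial law if and only if condition (C) of Section 2.1 holds. It always holds when $g_1=0$.*
3. *Under (C), the error $\pi_t^{\epsilon,x}-\pi_t^0$ is of order $\epsilon$ in every $L^p$. When $g_1=0$, so is its supremum over $[0,T]$.*

When $g_1\ne0$, the observations reveal part of the fast noise. The conditional law of $Z$ then keeps fluctuating on the fast timescale, and these fluctuations carry information about $X$. In the limit this information appears as new observation channels.

We use correctors as in [Kus90, PV03, BNP22], and the dual of the Zakai equation [Par79] as in [INPY13, BNP20]. Conditionally independent copies are a standard device for measure-valued equations [KX99]. Two-point motions come from the theory of stochastic flows [Kun90]. Our stability estimate adapts the sewing argument of [Gub04] and the duality method for rough equations of [DFS17].

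Section 2 states the problem and the theorem, and Section 3 collects estimates. Section 4 identifies the limit, Section 5 proves the rates, and Section 6 gives examples.

## 2. Problem Statement

Fix $T>0$. The law of $(X_0,Z_0)$ does not depend on $\epsilon$ and has moments of all orders, and $(X_0,Z_0)$ is independent of the noises. With $\sigma=(\sigma_0,\sigma_1)$ and $g=(g_0,g_1)$, the generator of the signal is $\mathcal G^\epsilon=\epsilon^{-2}\mathcal G_F+\epsilon^{-1}\mathcal G_I+\mathcal G_S$, where

$$
\begin{aligned}
\mathcal G_F&=f\cdot\nabla_z+\tfrac12gg^*:\nabla_z^2,\qquad \mathcal G_S=b\cdot\nabla_x+\tfrac12\sigma\sigma^*:\nabla_x^2,\\
\mathcal G_I&=b_I\cdot\nabla_x+f_I\cdot\nabla_z+\sigma g^*:\nabla_x\nabla_z .
\end{aligned}
$$

The objects introduced next are well defined by the results of Section 3.

### 2.1 Homogenization and the Frozen Fast Process

For two-sided Brownian motions $W,B$, let $Z^{x;s,z}$ solve

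$$dZ_t=f(x,Z_t)\,dt+g_0(x,Z_t)\,dW_t+g_1(x,Z_t)\,dB_t,\qquad Z_s=z .$$

Denote its semigroup by $P^x_t$ and its invariant law by $\mu_x$. For $\psi=\psi(x,z)$ put

$$\bar\psi(x)=\mu_x(\psi(x,\cdot)),\qquad R\psi(x,z)=\int_0^\infty\big(P_t^x[\psi(x,\cdot)](z)-\bar\psi(x)\big)\,dt,$$

so that $\mathcal G_FR\psi=\bar\psi-\psi$. We assume $\bar b_I=0$ and define

$$u=Rb_I,\qquad \beta=b+\mathcal G_Iu,\qquad \Sigma_i=\sigma_i+(\nabla_zu)g_i,\qquad a=\Sigma_0\Sigma_0^*+\Sigma_1\Sigma_1^* .$$

The homogenized generator is $\mathcal G^\dagger=\bar\beta\cdot\nabla+\frac12\bar a:\nabla^2$.

The filter also depends on the conditional average

$$\nu_x(\psi)=\lim_{i\to\infty}\mathbb E\big[\psi(x,Z_0^{x;-i,z})\mid B\big],$$

a random variable with mean $\bar\psi(x)$. The *two-point motion* consists of two frozen processes, with parameters $x$ and $x'$, driven by the same $B$ and by independent copies of $W$. If $\mu_{x,x'}$ is its invariant law, then

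$$\mathbb E[\nu_x(\psi)\nu_{x'}(\psi')]=\int\psi(x,z)\psi'(x',z')\,\mu_{x,x'}(dz,dz').\tag{2.1}$$

Choose an orthonormal basis $e_0=1,e_1,e_2,\dots$ of the square integrable functions of $B$, and set

$$\Sigma^{(j)}(x)=\mathbb E[e_j\nu_x(\Sigma_1)],\qquad h^{(j)}(x)=\mathbb E[e_j\nu_x(h)],\qquad S=\Big(\bar a-\sum_{j\ge0}\Sigma^{(j)}\Sigma^{(j)*}\Big)^{1/2}.$$

In particular $\Sigma^{(0)}=\bar\Sigma_1$ and $h^{(0)}=\bar h$. The condition in the main result is

$$\nu_x(\Sigma_1)=\bar\Sigma_1(x)\quad\text{and}\quad\nu_x(h)-\bar h(x)=\nu_0(h)-\bar h(0)\quad\text{a.s., for every }x.\tag{C}$$

Equivalently, $\Sigma^{(j)}=0$ and $h^{(j)}$ is constant for every $j\ge1$. By (2.1), the condition can be checked from $\mu_{x,x'}$. If $g_1=0$, then $\nu_x(\psi)=\bar\psi(x)$, so (C) holds.

### 2.2 Change of Probability Measure and Zakai Equations

We work under a reference measure $\mathbb P$ for which $W$ and $Y$ are independent Brownian motions, and we solve (1.1) with $dB=dY-h\,dt$. Write $\mathcal E$ for the stochastic exponential and put $D=\mathcal E(\int h\cdot dY)$. The physical measure is $\mathbb Q^\epsilon=D_T\mathbb P$. With $\mathcal Y=\sigma(Y_t:t\le T)$, define

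$$\rho_t(\Phi)=\mathbb E[\Phi(X_t,Z_t)D_t\mid\mathcal Y].$$

This process is adapted to $Y$, and $\pi_t^{\epsilon,x}(\varphi)=\rho_t(\varphi)/\rho_t(1)$. Conditioning Itô's formula gives the Zakai equation

$$d\rho_t(\Phi)=\rho_t(\mathcal G^\epsilon\Phi)\,dt+\rho_t(\mathcal B^\epsilon\Phi)\cdot dY_t,\qquad\mathcal B^\epsilon=h+\sigma_1^*\nabla_x+\epsilon^{-1}g_1^*\nabla_z,\tag{2.2}$$

for $\Phi\in C^2$ whose derivatives grow polynomially.

Let $Y^{(0)}=Y$, and let $\widehat W,Y^{(1)},Y^{(2)},\dots$ be further independent Brownian motions under $\mathbb P$. Define $X^0$, started from $X_0$, and $D^\infty$ by

$$
\begin{aligned}
dX^0&=\Big(\bar\beta-\sum_j\Sigma^{(j)}h^{(j)}\Big)dt+S\,d\widehat W+\sum_j\Sigma^{(j)}dY^{(j)},\\
D^\infty&=\mathcal E\Big(\sum_j\int h^{(j)}(X^0)\cdot dY^{(j)}\Big).
\end{aligned}\tag{2.3}
$$

Set

$$\rho^\infty_t(\varphi)=\mathbb E[\varphi(X^0_t)D_t^\infty\mid (Y^{(j)})_{j\ge0}],\qquad\rho_t^0(\varphi)=\mathbb E[\varphi(X^0_t)D_t^\infty\mid\mathcal Y],$$

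and let $\pi^\infty$ and $\pi^0$ be their normalizations. Under $\mathbb Q^\infty=D_T^\infty\mathbb P$, the process $X^0$ has generator $\mathcal G^\dagger$, and $Y^{(j)}$ is an observation channel with sensor function $h^{(j)}$. The filter $\pi^\infty$ uses all the channels, while $\pi^0$ uses only $Y$.

With $\mathcal B^{(j)}=h^{(j)}+\Sigma^{(j)*}\nabla$ and $\mathcal B=\mathcal B^{(0)}$, the Zakai equations are

$$
\begin{aligned}
d\rho_t^\infty(\varphi)&=\rho^\infty_t(\mathcal G^\dagger\varphi)\,dt+\sum_{j\ge0}\rho_t^\infty(\mathcal B^{(j)}\varphi)\cdot dY_t^{(j)},\\
d\rho_t^0(\varphi)&=\rho^0_t(\mathcal G^\dagger\varphi)\,dt+\rho_t^0(\mathcal B\varphi)\cdot dY_t .
\end{aligned}\tag{2.4}
$$

The model of [BNP22] is the case $g_1=0$, $f_I=0$, $\sigma_0g_0^*=0$. The second equation is then its averaged Zakai equation.

### 2.3 Notation and Main Theorem

Let $\langle z\rangle=(1+|z|^2)^{1/2}$. A function $\psi(x,z)$ is in $\mathrm{Lip}$ if it is locally Lipschitz and $|\psi|+|\nabla\psi|\le C\langle z\rangle^q$ for some $C,q$. It is in $\mathcal P^k$ if, for $|\gamma|\le k$, the derivative $D_x^\gamma\psi$ is continuous and locally Lipschitz in $z$, with

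$$|D_x^\gamma\psi|+|\nabla_zD_x^\gamma\psi|\le C\langle z\rangle^q .$$

Our assumptions are the following.

- $(H_f)$ There are $c,C,\alpha>0$ with $f(x,z)\cdot z\le C-c|z|^\alpha$.
- $(H_g)$ There is $\lambda>0$ with $g_0g_0^*\succeq\lambda I$.
- $(H^k)$ All coefficients are in $\mathcal P^k$. The functions $f,g$ are $C^1$ with bounded first derivatives, and $g,f_I,h$ are bounded. For $k=2$, the functions $b,f_I,h$ need only be in $\mathrm{Lip}$.

These classes differ slightly from those of [BNP22]. We bound derivatives of $\sigma$ rather than of $\sigma\sigma^*$, and we ask the $x$-derivatives to be Lipschitz in $z$.

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Constants in $\lesssim$ do not depend on $\epsilon$, on times in $[0,T]$, or on test functions whose norms are displayed. The exponent $q$ may change from line to line. With $\gamma_m$ the standard Gaussian law on $\mathbb R^m$, the formula

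$$\mathsf d(\mu,\mu')^2=\int\big|(\mu-\mu')(e^{iy\cdot})\big|^2\,\gamma_m(dy)$$

defines a metric for weak convergence on the space $P(\mathbb R^m)$ of probability measures.

**Theorem 2.1.** *Assume $(H_f)$, $(H_g)$, $(H^2)$ and $\bar b_I=0$.*

*(i) The law of $(\pi^{\epsilon,x},\pi^0)$ under $\mathbb Q^\epsilon$ converges on $C([0,T];P(\mathbb R^m))^2$ to the law of $(\pi^\infty,\pi^0)$ under $\mathbb Q^\infty$.*

*(ii) $\sup_{t\le T}\mathsf d(\pi_t^{\epsilon,x},\pi_t^0)\to0$ in $\mathbb Q^\epsilon$-probability for every initial law if and only if (C) holds.*

*(iii) Assume also $(H^5)$ and (C). For all $p<\infty$ and $\kappa>0$,*

$$\sup_{t\le T}\big\|\pi_t^{\epsilon,x}(\varphi)-\pi_t^0(\varphi)\big\|_{L^p(\mathbb Q^\epsilon)}\lesssim\epsilon\,\|\varphi\|_{C_b^4},\tag{2.5}$$

$$\Big\|\sup_{t\le T}\big|\pi_t^{\epsilon,x}(\varphi)-\pi_t^0(\varphi)\big|\Big\|_{L^p(\mathbb Q^\epsilon)}\lesssim\epsilon^{1-\kappa}\|\varphi\|_{C_b^6}.\tag{2.6}$$

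*If $g_1=0$, then (2.6) holds with $\kappa=0$. The same rates hold for $\mathsf d(\pi_t^{\epsilon,x},\pi_t^0)$.*

*(iv) Assume $(H^{10})$, but not necessarily (C). For $\varphi\in C_b^4(\mathbb R^m;\mathbb R^l)$ and $G\in C^4(\mathbb R^l)$,*

$$\sup_{t\le T}\big|\mathbb E_{\mathbb Q^\epsilon}G(\pi_t^{\epsilon,x}(\varphi))-\mathbb E_{\mathbb Q^\infty}G(\pi_t^\infty(\varphi))\big|\le C_{G,\varphi}\,\epsilon .$$

Parts (i) and (ii) are proved in Section 4, part (iii) in Section 5.3, and part (iv) in Section 5.4.

## 3. Preliminary Estimates

From now on $(H_f)$, $(H_g)$, $(H^2)$ and $\bar b_I=0$ are in force. The two-point motion satisfies the same assumptions as the frozen process, with parameter $(x,x')$. The estimates for the frozen process therefore apply to it as well.

### 3.1 Estimates on the Fast Process

**Lemma 3.1.** *Let $p\ge2$ and $\kappa>0$.*

*(a) $\sup_t\|Z_t\|_p\lesssim1$ and $\|\sup_t|Z_t|\|_p\lesssim\epsilon^{-\kappa}$. If $g_1=0$, then $\sup_t\mathbb E[\langle Z_t\rangle^p\mid\mathcal Y]\lesssim1$ a.s.*

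*(b) $\|Z_t^{x;0,z}\|_p\lesssim\langle z\rangle$, uniformly in $x$ and $t\ge0$.*

*(c) $\sup_tD_t$ and $\sup_t\rho_t(1)^{\pm1}$ are bounded in $L^p$, uniformly in $\epsilon$.*

*Proof.* For $j\geq1$ put $y=\langle z\rangle^2$ and $V(\tau,z)=y^{j+2}/(y+\tau)^2$. Then $V\le y^j$, with equality at $\tau=0$, and

$$\partial_yV\ge jV/y,\qquad|\partial_y^2V|\lesssim V/y^2,\qquad-\partial_\tau V\le2V/y .$$

By $(H_f)$, the function $(\mathcal G_F-\partial_\tau)V$ is nonpositive outside a fixed ball. Inside the ball it is at most $C(1+\tau)^{-2}$.

Suppose first that $Z$ has no drift of order $\epsilon^{-1}$. Itô's formula for $V((t-s)/\epsilon^2,Z_s)$ gives $\mathbb E\langle Z_t\rangle^{2j}\le\mathbb E\langle Z_0\rangle^{2j}+C$. The same calculation proves (b).

In general the drift $\epsilon^{-1}(f_I-g_1h)$ is removed by a Girsanov shift of $W$ with the bounded integrand $g_0^*(g_0g_0^*)^{-1}(f_I-g_1h)$. The density and its inverse have bounded moments, so Cauchy–Schwarz gives the first bound in (a). If $g_1=0$, the argument can be run conditionally on $\mathcal Y$, because $W$ remains a Brownian motion when $\mathcal Y$ is added to the filtration.

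On each interval of length $\epsilon^2$, the supremum of $|Z|$ is bounded in every $L^{p'}$. Summing over the intervals gives $\|\sup_t|Z_t|\|_{p'}\lesssim\epsilon^{-2/p'}$, and we take $p'$ large. Finally, $D$ and $\rho(1)$ are exponential martingales with bounded integrands, which gives (c). ∎

### 3.2 Estimates using the Poisson Equation

We use the polynomial mixing estimate of [Ver97] and [PV01, Proposition 1]. For every $K$, the total variation distance from $P_t^x(z,\cdot)$ to $\mu_x$ is at most $C\langle z\rangle^q\langle t\rangle^{-K}$. The constants depend only on those in $(H_f)$ and $(H_g)$ and on bounds for the coefficients, so they are uniform in $x$. Together with Lemma 3.1(b), this gives, for all $q,K$ and some $q'$,

$$|P_t^x\phi(z)-\mu_x(\phi)|\lesssim\langle z\rangle^{q'}\langle t\rangle^{-K}\sup\big(|\phi|/\langle\cdot\rangle^q\big).\tag{3.1}$$

The next lemma is of the type proved in [PV03, RX21]. We include a proof because $f$ may be unbounded.

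**Lemma 3.2.** *If $f,g,\psi\in\mathcal P^k$, then $\bar\psi\in C_b^k$ and $R\psi,\nabla_zR\psi\in\mathcal P^k$. Moreover, $\nabla_z^2R\psi$ is continuous and bounded by $C\langle z\rangle^q$.*

*Proof.* Let $E_q$ and $F_q$ be the spaces of functions of $z$ whose $C^{1/2}$ norm, respectively $C^{5/2}$ norm, on the unit ball around $z$ is $O(\langle z\rangle^q)$. By (3.1) and [PV01, Theorem 1], $R^x\phi$ is the unique centered solution of polynomial growth of $\mathcal G_F^xR^x\phi=\mu_x(\phi)-\phi$. Interior Schauder estimates on balls of radius $1/\langle z\rangle$ show that $R^x:E_q\to F_{q'}$ is bounded uniformly in $x$. With $\Delta=\mathcal G_F^{x'}-\mathcal G_F^x$, invariance and uniqueness give

$$\mu_{x'}-\mu_x=\mu_{x'}\Delta R^x,\qquad R^{x'}-R^x=R^{x'}\Delta R^x-(\mu_{x'}-\mu_x)R^x .$$

For suitably large weights, $x\mapsto\psi(x,\cdot)\in E_q$ and $x\mapsto\mathcal G_F^x\in L(F_q,E_{q'})$ are of class $C_b^k$. The two identities show first that $\mu_x$ and $R^x$ are Lipschitz in $x$, and then that

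$$\partial\mu=\mu(\partial\mathcal G_F)R,\qquad\partial R=R(\partial\mathcal G_F)R-(\partial\mu)R .$$

Iterating these formulas, with a larger weight at each step, proves the lemma. ∎

**Lemma 3.3.** *We have $\sup_t\|X_t\|_p\lesssim1$. If $\Psi\in\mathrm{Lip}$, then $\int_0^t(\Psi-\bar\Psi)(X_s,Z_s)\,ds\to0$ in $L^p$ for each $t$.*

*Proof.* Itô's formula gives

$$d\big(X+\epsilon u(X,Z)\big)=(\beta-\Sigma_1h)\,dt+\Sigma_0\,dW+\Sigma_1\,dY+\epsilon\,d\mathcal R,\tag{3.2}$$

where $\mathcal R$ is an Itô process with coefficients bounded by $C\langle Z\rangle^q$. The first claim follows from Lemma 3.1.

If $\Psi\in\mathcal P^2$, Itô's formula for $\epsilon^2R\Psi(X,Z)$ bounds the integral by $C\epsilon$ in $L^p$. A function in $\mathrm{Lip}$ differs by at most $C\tau\langle z\rangle^q$ from its mollification in $x$ at scale $\tau$, and the mollification lies in $\mathcal P^2$. ∎

### 3.3 Estimates with the Conditional Fast Semigroup

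Define $\Pi^x_{s,t}\phi(z)=\mathbb E[\phi(Z_t^{x;s,z})\mid B]$. The function $\phi$ may be random, provided it depends only on increments of $B$ after time $t$. By the flow property, $\Pi^x_{s,t}=\Pi^x_{s,r}\Pi^x_{r,t}$.

**Lemma 3.4.** *Let $\psi\in\mathrm{Lip}$ and $w_i(x,z)=\Pi^x_{-i,0}[\psi(x,\cdot)](z)$ for integers $i\ge0$. Then $w_i(x,z)$ converges in every $L^p$ to a limit $\nu_x(\psi)$ that does not depend on $z$. The map $x\mapsto\nu_x(\psi)$ is bounded and Lipschitz in $L^p$. If $\nu_x(\psi)=0$ for all $x$, then*

$$
\begin{aligned}
\|w_i(x,z)\|_p&\lesssim\langle i\rangle^{-2}\langle z\rangle^q,\\
\|w_i(x,z)-w_i(x',z')\|_p&\lesssim\langle i\rangle^{-2}(|x-x'|+|z-z'|)(\langle z\rangle+\langle z'\rangle)^q .
\end{aligned}\tag{3.3}
$$

*Proof.* In this proof, $\phi=O(c)$ means that for every $p$ there are $C,q$ with $\|\phi(z)\|_p\le Cc\langle z\rangle^q$. The exponent $K\ge2$ is arbitrary. If $\phi=O(1)$, then:

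(a) $\Pi^x_{s,t}\phi=O(1)$;

(b) $\Pi^x_{s,t}\phi-\Pi^x_{s,t}\phi(0)=O(\langle t-s\rangle^{-K})$;

(c) $\|\Pi^x_{t-1,t}\phi(z)-\Pi^x_{t-1,t}\phi(z')\|_p\lesssim|z-z'|(\langle z\rangle+\langle z'\rangle)^q$.

Claim (a) follows from Lemma 3.1(b), since $\phi$ is independent of $Z_t^{x;s,z}$.

For (b), let $\Phi(z_1,z_2)=\mathbb E[\phi(z_1)\phi(z_2)]$, and let $P^{(2)}$ be the two-point semigroup with parameter $(x,x)$. The second moment of the difference in (b) equals

$$P^{(2)}_{t-s}\Phi(z,z)-2P^{(2)}_{t-s}\Phi(z,0)+P^{(2)}_{t-s}\Phi(0,0).$$

By (3.1) this decays faster than any power of $t-s$. Interpolation with (a) gives (b) for all $p$.

For (c), we use the Bismut–Elworthy–Li formula [EL94], integrating by parts only in the directions of $W$. This leaves functionals of $B$ unchanged, so

$$\nabla_z\Pi^x_{t-1,t}\phi(z)=\mathbb E\Big[\phi(Z_t)\int_{t-1}^t\big(g_0^*(g_0g_0^*)^{-1}\nabla_zZ_r\big)^*dW_r\;\Big|\;B\Big]$$

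for smooth bounded $\phi$. The stochastic integral has bounded moments. Integrate along the segment from $z$ to $z'$, extend to measurable $\phi$ by a monotone class argument and truncation, and apply Hölder's inequality.

*Convergence.* By (b), $\tilde w_i=w_i-w_i(x,0)$ is $O(\langle i\rangle^{-K})$. Since $w_{i+1}-w_i=\Pi^x_{-i-1,-i}\tilde w_i-\tilde w_i$, the increments are also $O(\langle i\rangle^{-K})$. This proves convergence and the first bound in (3.3). Applying (c) to $\tilde w_{i-1}$ shows that $w_i$ satisfies the Lipschitz bound in $z$ with factor $\langle i\rangle^{-K}$. For $i=0$ this holds by assumption.

*Dependence on $x$.* Put $G_i=w_i(x,\cdot)-w_i(x',\cdot)$. Then

$$G_{i+1}=\Pi^{x'}_{-i-1,-i}G_i+\Delta_i,\qquad\Delta_i=(\Pi^x_{-i-1,-i}-\Pi^{x'}_{-i-1,-i})w_i(x,\cdot).\tag{3.4}$$

Two frozen processes with the same noises and starting point differ by $O(|x-x'|)$ after unit time. The Lipschitz bound in $z$ therefore gives $\Delta_i=O(|x-x'|\langle i\rangle^{-K})$. Iterating (3.4),

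$$G_i=\Pi^{x'}_{-i,0}G_0+\sum_{j<i}\Pi^{x'}_{-i,-j-1}\Delta_j .$$

Since $\sum_{j<i}\langle i-j\rangle^{-K}\langle j\rangle^{-K}\lesssim\langle i\rangle^{-K}$, claim (b) gives $G_i-G_i(0)=O(|x-x'|\langle i\rangle^{-K})$. Inserting this in (3.4) yields

$$G_{i+1}-G_i=O(|x-x'|\langle i\rangle^{-K}).$$

Summation from $0$ to $\infty$ shows that $\nu_x(\psi)$ is Lipschitz. If $\nu_x(\psi)$ vanishes for all $x$, then $G_i\to0$, and summation from $i$ to $\infty$ completes (3.3). ∎

Formula (2.1) follows from this lemma and from (3.1) for the two-point motion. By Parseval's identity, $(\Sigma^{(j)})_j$ and $(h^{(j)})_j$ are bounded Lipschitz functions with values in $\ell^2$.

The matrix defining $S^2$ is nonnegative by Jensen's inequality, and it is of class $C_b^2$ by (2.1) and Lemma 3.2. Hence $S$ is Lipschitz [SV79, Theorem 5.2.3], and (2.3) is well posed.

### 3.4 Estimates of the Unnormalized Conditional Distribution

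Let $\mathcal C^j$ be the separable Banach space of functions $\phi\in C^j(\mathbb R^m)$ for which $D^\gamma\phi/\langle x\rangle$ vanishes at infinity for $|\gamma|\le j$. Its norm is

$$|\phi|_j=\max_{|\gamma|\le j}\sup_x|D^\gamma\phi(x)|/\langle x\rangle .$$

Put $\delta_\epsilon(t)=\epsilon+\langle t/\epsilon^2\rangle^{-2}$, so that $\|\delta_\epsilon\|_{L^2(0,T)}\lesssim\epsilon$.

**Lemma 3.5.** *If $\psi\in\mathrm{Lip}$ and $\nu_x(\psi)=0$ for all $x$, then $\|\rho_t(\psi\phi)\|_p\lesssim\delta_\epsilon(t)|\phi|_1$ for $\phi\in\mathcal C^1$.*

*Proof.* Let $t_i=t-i\epsilon^2$ for $0\le i\le i_*=\lfloor t/\epsilon^2\rfloor$. Construct $w_i$ from the rescaled increments of $Y$ on $[t_i,t]$. Then $w_i$ is independent of everything up to time $t_i$. Set

$$F_i=\mathbb E\big[D_{t_i}\phi(X_{t_i})\,w_i(X_{t_i},Z_{t_i})\mid\mathcal Y\big],\qquad\text{so that } F_0=\rho_t(\psi\phi).$$

On $[t_{i+1},t_i]$, let $\widehat Z$ be the frozen process on the fast timescale. It has parameter $X_{t_{i+1}}$, starts from $Z_{t_{i+1}}$, and is driven by $(W,Y)$. The flow property gives

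$$F_{i+1}=\mathbb E\big[D_{t_{i+1}}\phi(X_{t_{i+1}})\,w_i(X_{t_{i+1}},\widehat Z_{t_i})\mid\mathcal Y\big].$$

On this interval the increments of $X$ and $D$ are $O(\epsilon)$ in every $L^p$. In fast time the interval has length one and the additional drift of $Z$ is $O(\epsilon)$. Gronwall's lemma therefore gives $\|Z_{t_i}-\widehat Z_{t_i}\|_p\lesssim\epsilon$.

By (3.3), independence and Hölder's inequality,

$$\|F_i-F_{i+1}\|_p\lesssim\epsilon\langle i\rangle^{-2}|\phi|_1,\qquad\|F_{i_*}\|_p\lesssim\langle i_*\rangle^{-2}|\phi|_1 .$$

Summing over $i$ proves the lemma. ∎

## 4. Existence, Characterization and Uniqueness of the Limit

Put $U=(X,\log D)$. Let $U^1,\dots,U^N$ be copies of $U$ driven by the same $Y$, with independent initial values and independent copies of $W$. Let $H$ be the matrix obtained by appending the row $h^*$ to $\Sigma_1$. Define $H^{(j)}$ in the same way from $\Sigma^{(j)}$ and $h^{(j)}$. By Jensen's inequality,

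$$Q=\begin{pmatrix}\overline{\Sigma_0\Sigma_0^*}&0\\0&0\end{pmatrix}+\overline{HH^*}-\sum_jH^{(j)}H^{(j)*}\succeq0 .$$

The blocks of $Q$ are

$$Q_{11}=S^2,\qquad Q_{12}=\overline{\Sigma_1h}-\sum_j\Sigma^{(j)}h^{(j)},\qquad Q_{22}=\overline{|h|^2}-\sum_j|h^{(j)}|^2 .$$

Since $Q\succeq0$, there are bounded Borel functions $s_1,s_2$ with $Ss_1=Q_{12}$ and $|s_1|^2+s_2^2=Q_{22}$. One can take $s_1=S^+Q_{12}$, where $S^+$ is the pseudoinverse.

**Lemma 4.1.** *Under $\mathbb P$, the process $(U^1,\dots,U^N,Y)$ converges in law. In the limit, $U^i=(X^i,L^i)$ solves*

$$
\begin{aligned}
dX^i&=(\bar\beta-\overline{\Sigma_1h})\,dt+S\,d\widehat W^i+\sum_j\Sigma^{(j)}dY^{(j)},\\
dL^i&=-\tfrac12\overline{|h|^2}\,dt+s_1\cdot d\widehat W^i+s_2\,d\check W^i+\sum_jh^{(j)}\cdot dY^{(j)},
\end{aligned}\tag{4.1}
$$

*with coefficients evaluated at $X^i$, independent Brownian motions, and $Y^{(0)}=Y$.*

*Proof.* By Lemma 3.1, $\epsilon u(X,Z)$ tends to zero uniformly in time in every $L^p$. After this correction, (3.2) shows that $U^i$ is an Itô process whose coefficients have bounded moments. Kolmogorov's criterion gives tightness.

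Up to vanishing errors, each drift and bracket is the time integral of a $\mathrm{Lip}$ function of one or two copies. The proof of Lemma 3.3 applies to a pair of copies, whose frozen process is the two-point motion. We may therefore replace these functions by their averages.

The averaged drift is that of (4.1), and the averaged bracket densities are as follows.

- For $U^i$ with itself, the density is $(Q+\sum_jH^{(j)}H^{(j)*})(X^i)$.
- For $U^i$ with $Y$, it is $H^{(0)}(X^i)$.
- For $U^i$ with $U^{i'}$, $i\ne i'$, it is $\sum_jH^{(j)}(X^i)H^{(j)}(X^{i'})^*$, by (2.1).

These functions are bounded and continuous, and all moments are bounded. Every limit point thus solves the martingale problem of (4.1). By martingale representation it is a weak solution of (4.1) on an extended space. The equation for $X^i$ has Lipschitz coefficients, and $L^i$ is then an explicit integral. Pathwise uniqueness holds, so the limit law is unique. ∎

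**Lemma 4.2.** *Let $\rho^{\epsilon,x}$ be the $x$-marginal of $\rho$. Under $\mathbb P$, the pair $(\rho^{\epsilon,x},Y)$ converges in law to $(\rho^\infty,Y)$, in the topology of uniform convergence on $[0,T]$.*

*Proof.* Let $\Lambda^\epsilon$ be the conditional law of the path $U$ given $\mathcal Y$. Let $\Lambda$ be the conditional law of the solution $(X^1,L^1)$ of (4.1) given all the $Y^{(j)}$. The random measures $\Lambda^\epsilon$ are tight because their means are tight. For bounded continuous $F,G_1,\dots,G_N$, conditional independence and Lemma 4.1 give

$$\mathbb E\Big[F(Y)\prod_i\Lambda^\epsilon(G_i)\Big]=\mathbb E\Big[F(Y)\prod_iG_i(U^i)\Big]\longrightarrow\mathbb E\Big[F(Y)\prod_i\Lambda(G_i)\Big].$$

These expectations determine the joint law, so $(\Lambda^\epsilon,Y)\Rightarrow(\Lambda,Y)$.

Now $\rho_t^{\epsilon,x}(\varphi)=\int\varphi(x_t)e^{\ell_t}\,\Lambda^\epsilon(dx,d\ell)$. If $e^{\ell_t}$ is replaced by $e^{\ell_t}\wedge K$, this defines a continuous map from $\Lambda^\epsilon$ to measure-valued paths. By Lemma 3.1(c), the truncation error in total variation has expectation $O(1/K)$, uniformly in $t$ and $\epsilon$. The same holds for $\Lambda$. The limit is therefore $\mathbb E[\varphi(X_t^1)e^{L_t^1}\mid(Y^{(j)})_j]$.

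To identify it, write

$$e^{L^1}=\mathcal E\Big(\int s_1\cdot d\widehat W^1+\int s_2\,d\check W^1\Big)\,\mathcal E\Big(\sum_j\int h^{(j)}\cdot dY^{(j)}\Big).$$

Use the first factor as a change of measure. It preserves the law of $(Y^{(j)})_j$ and adds $Ss_1=Q_{12}$ to the drift of $X^1$. The resulting equation is (2.3), so the limit is $\rho^\infty$. ∎

*Proof of Theorem 2.1(i).* Since $\inf_t\rho_t^\infty(1)>0$, the normalized measures converge as well. The process $\pi^0$ is a fixed measurable function of $Y$, and the law of $Y$ under $\mathbb P$ does not depend on $\epsilon$. By Lusin's theorem, $\pi^0$ can be included in the joint convergence. Finally, the density of $\mathbb Q^\epsilon$ on $\mathcal Y$ is $\rho_T(1)$. It is bounded in $L^2$ and converges jointly to $\rho^\infty_T(1)$. ∎

*Proof of Theorem 2.1(ii).* By (i), convergence in probability is equivalent to $\pi^\infty=\pi^0$ a.s.

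Suppose (C) holds. Then $X^0$ does not involve the channels $j\ge1$, and

$$\rho^\infty=\rho^0\,\mathcal E\Big(\sum_{j\ge1}h^{(j)}\cdot Y^{(j)}\Big).$$

The scalar factor disappears on normalization.

Conversely, suppose $\pi^\infty=\pi^0$. Then $\pi^\infty(\varphi)$ has zero bracket with $Y^{(j)}$ for $j\ge1$. By (2.4) and continuity in time,

$$\pi_t^\infty(\mathcal B^{(j)}\varphi)=\pi_t^\infty(\varphi)\,\pi_t^\infty(h^{(j)}),\qquad t\in[0,T],\ \varphi\in C_b^2 .$$

Take $t=0$ and $X_0$ uniform on two distinct points $x,x'$. This gives

$$\Sigma^{(j)}(x)^*\nabla\varphi(x)+\Sigma^{(j)}(x')^*\nabla\varphi(x')+\tfrac12\big(h^{(j)}(x)-h^{(j)}(x')\big)\big(\varphi(x)-\varphi(x')\big)=0 .$$

The values and gradients of $\varphi$ at the two points are arbitrary. Hence $\Sigma^{(j)}=0$ and $h^{(j)}$ is constant. ∎

## 5. Rates of Convergence

We now assume $(H^5)$. By Lemma 3.2, the coefficients of $\mathcal G^\dagger$ are in $C_b^4$ and those of $\mathcal B$ are in $C_b^5$.

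### 5.1 Stability of the Averaged Zakai Equation

Let $[\phi]_j$ be the norm of $\phi/\langle x\rangle$ in the Sobolev space $W^{j,4m}(\mathbb R^m)$. The Gagliardo–Nirenberg inequalities give

$$[\phi]_j\lesssim\|\phi\|_{C_b^j},\qquad|\phi|_j\lesssim[\phi]_j^{3/4}[\phi]_{j+1}^{1/4},\qquad[\phi]_3^2\lesssim[\phi]_2[\phi]_4.\tag{5.1}$$

We use the following form of [GGK15, Theorem 2.1]. It is obtained by applying that theorem to $v/\langle x\rangle$.

**Theorem 5.1** (Gerencsér, Gyöngy, Krylov). *Let $j\ge2$, and let $\mathcal L=\frac12\mathsf a:\nabla^2+\mathsf b\cdot\nabla$ have $C_b^j$ coefficients. Let $\mathcal M^i=\varsigma^i\cdot\nabla+c^i$ have $\ell^2$-valued $C_b^{j+1}$ coefficients, with $\mathsf a\succeq\sum_i\varsigma^i\varsigma^{i*}$. If the $w^i$ are independent Brownian motions and $[\varphi]_j<\infty$, then*

$$dv=\mathcal Lv\,dt+\sum_i\mathcal M^iv\,dw^i,\qquad v_0=\varphi,$$

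*has a unique solution. It is continuous for $[\cdot]_{j-1}$, and $\|\sup_{t\le T}[v_t]_j\|_p\le C[\varphi]_j$. The constant depends only on $p,T,m,j$ and the stated norms of the coefficients.*

**Lemma 5.2.** *Let $p\ge2$. Let $\xi(\phi),A(\phi),N(\phi)$ be progressively measurable processes, linear in $\phi$, such that for $\phi\in\mathcal C^3$*

$$d\xi_t(\phi)=\big(\xi_t(\mathcal G^\dagger\phi)+A_t(\phi)\big)dt+\big(\xi_t(\mathcal B\phi)+N_t(\phi)\big)\cdot dY_t.\tag{5.2}$$

*Suppose that, for constants $C',\delta_0$ and a bounded function $\delta$,*

$$
\begin{aligned}
\|\xi_t(\phi)\|_p&\le C'|\phi|_1,&\|\xi_0(\phi)\|_p&\le\delta_0|\phi|_1,\\
\|A_t(\phi)\|_p&\le\delta(t)|\phi|_3,&\|N_t(\phi)\|_p&\le\delta(t)|\phi|_2 .
\end{aligned}
$$

*Then, with $C$ independent of $C'$, $\delta_0$ and $\delta$,*

$$\sup_{t\le T}\|\xi_t(\varphi)\|_p\le C\big(\delta_0+\|\delta\|_{L^2(0,T)}\big)\|\varphi\|_{C_b^4}.$$

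*Proof.* *Step 1: reductions.* We may assume that $\varphi$ and the coefficients are smooth with bounded derivatives, provided $C$ depends only on the $C_b^4$ and $C_b^5$ norms above. Indeed, mollification preserves $\bar a\succeq\bar\Sigma_1\bar\Sigma_1^*$ by Jensen's inequality. The coefficients converge in $C_b^1$, so their errors can be put into $A$ and $N$, which replaces $\delta$ by $\delta+o(1)$. The mollified $\varphi$ converges in $|\cdot|_1$. Normalize $\|\varphi\|_{C_b^4}=1$.

We will evaluate functionals at random test functions. Consider a bounded linear map from $\mathcal C^j$ into the $L^p$ variables measurable at time $s$. By independence, it extends with the same norm to $L^p$ test functions that depend on increments of $Y$ after $s$. This is immediate for simple functions and follows in general by density.

*Step 2: the dual process.* Fix $t$. Theorem 5.1, in reversed time, gives a solution of

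$$v_s=\varphi+\int_s^t\mathcal G^\dagger v_r\,dr+\int_s^t\mathcal Bv_r\cdot\overleftarrow{dY}_r ,$$

and $v_s$ depends only on increments of $Y$ after $s$. For $s<s'$ write $\tau=s'-s$ and $Y_{s,s'}=Y_{s'}-Y_s$.

All bounds in this step are in $L^p$. We have $[v_s]_4\lesssim1$. The Burkholder inequality, valid in $W^{j,4m}$, gives $[v_s-v_{s'}]_2\lesssim\tau^{1/2}$. Hence $[v_s-v_{s'}]_3\lesssim\tau^{1/4}$ by (5.1). The remainder

$$v^\sharp_{s,s'}=v_s-v_{s'}-Y_{s,s'}\cdot\mathcal Bv_{s'}=\int_s^{s'}\mathcal G^\dagger v_r\,dr+\int_s^{s'}\mathcal B(v_r-v_{s'})\cdot\overleftarrow{dY}_r$$

then satisfies $[v^\sharp_{s,s'}]_2\lesssim\tau^{3/4}$ and $[v^\sharp_{s,s'}]_3\lesssim\tau^{1/4}$. Using (5.1) again,

$$\big\||v_s-v_{s'}|_3\big\|_p\lesssim\tau^{3/16},\qquad\big\||v^\sharp_{s,s'}|_2\big\|_p\lesssim\tau^{5/8}.\tag{5.3}$$

*Step 3: a duality formula.* Summing over repeated components $k,l$ of $Y$, define

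$$
\begin{aligned}
M_{s,s'}(\phi)&=\int_s^{s'}N_r(\phi)\cdot dY_r,\\
\Gamma'_{s,s'}(\phi)&=\int_s^{s'}A_r(\phi)\,dr+\int_s^{s'}M_{s,r}(\mathcal B_l\phi)\,dY^l_r,\qquad\Gamma=M+\Gamma',\\
\mathcal T_{s,s'}\phi&=\phi+\tau\mathcal G^\dagger\phi+Y^l_{s,s'}\mathcal B_l\phi+\Big(\int_s^{s'}Y^k_{s,r}\,dY^l_r\Big)\mathcal B_k\mathcal B_l\phi .
\end{aligned}
$$

Substitute (5.2) into its own stochastic integral, and use $\|\xi_r(\phi)-\xi_s(\phi)\|_p\le C''|r-s|^{1/2}|\phi|_3$. This gives

$$\big\|\xi_{s'}(\phi)-\xi_s(\mathcal T_{s,s'}\phi)-\Gamma_{s,s'}(\phi)\big\|_p\le C''\tau^{3/2}|\phi|_5 .$$

The same substitution in the equation for $v$ gives $\||v_s-\mathcal T_{s,s'}v_{s'}|_1\|_p\le C''\tau^{3/2}$. The iterated integrals in the two expansions agree, because

$$\int_s^{s'}Y^l_{r,s'}\,\overleftarrow{dY}^k_r=\int_s^{s'}Y^k_{s,r}\,dY^l_r .$$

The constant $C''$ may depend on $C'$, on $\sup\delta$ and on the mollification. It disappears when we sum over the dyadic partition $\mathcal D_i$ of $[0,t]$ and let $i\to\infty$:

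$$\xi_t(\varphi)-\xi_0(v_0)=\lim_{i\to\infty}I_i\quad\text{in }L^p,\qquad I_i=\sum_{[s,s']\in\mathcal D_i}\Gamma_{s,s'}(v_{s'}).\tag{5.4}$$

*Step 4: sewing.* Let $\omega(s,s')=\int_s^{s'}\delta(r)^2dr$. Then

$$\|M_{s,s'}(\phi)\|_p\lesssim\omega(s,s')^{1/2}|\phi|_2,\qquad\|\Gamma'_{s,s'}(\phi)\|_p\lesssim\omega(s,s')^{1/2}\tau^{1/2}|\phi|_3 .$$

If $r$ is the midpoint of $[s,s']$, then $\Gamma_{s,s'}(\phi)=\Gamma_{s,r}(\phi)+\Gamma_{r,s'}(\phi)+M_{s,r}(\mathcal B_l\phi)Y^l_{r,s'}$. Consequently,

$$\Gamma_{s,r}(v_r)+\Gamma_{r,s'}(v_{s'})-\Gamma_{s,s'}(v_{s'})=\Gamma'_{s,r}(v_r-v_{s'})+M_{s,r}(v^\sharp_{r,s'}).$$

Both test functions on the right depend only on increments after $r$. By Step 1 and (5.3), the right side has $L^p$ norm $\lesssim\omega(s,s')^{1/2}\tau^{5/8}$. Cauchy–Schwarz over the $2^i$ intervals gives

$$\|I_{i+1}-I_i\|_p\lesssim\omega(0,t)^{1/2}\,2^{-i/8}.$$

Also $\|I_0\|_p\lesssim\omega(0,t)^{1/2}$ and $\|\xi_0(v_0)\|_p\lesssim\delta_0$. The lemma follows from (5.4). ∎

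### 5.2 The Perturbed Test Function

Put $\chi_1=u\cdot\nabla\phi$, so that $\mathcal G_F\chi_1=-\mathcal G_I\phi$. Averaging $\mathcal G_F(uu^*)$ against $\mu_x$ gives

$$\overline{b_Iu^*+ub_I^*}=\overline{(\nabla_zu)gg^*(\nabla_zu)^*}.$$

It follows that $\mathcal G_S\phi+\mathcal G_I\chi_1$ has average $\mathcal G^\dagger\phi$. We can therefore write

$$\mathcal G_S\phi+\mathcal G_I\chi_1-\mathcal G^\dagger\phi=\sum_{1\le|\gamma|\le2}c_\gamma D^\gamma\phi,\qquad c_\gamma\in\mathcal P^4,\quad\bar c_\gamma=0 .$$

Let $J$ be mollification in $x$ at scale $\epsilon$, with a smooth compactly supported kernel. Define

$$\chi_2=\sum_\gamma(Rc_\gamma)D^\gamma J\phi,\qquad\Phi[\phi]=\phi+\epsilon\chi_1+\epsilon^2\chi_2,\qquad\mathcal H\phi=h\phi+\Sigma_1^*\nabla\phi .$$

**Lemma 5.3.** *With $\mathsf w=\langle x\rangle\langle z\rangle^q$,*

$$|\Phi[\phi]-\phi|\lesssim\epsilon|\phi|_1\mathsf w,\qquad|\mathcal B^\epsilon\Phi[\phi]-\mathcal H\phi|\lesssim\epsilon|\phi|_2\mathsf w,\qquad|\mathcal G^\epsilon\Phi[\phi]-\mathcal G^\dagger\phi|\lesssim\epsilon|\phi|_3\mathsf w .$$

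*Proof.* Direct calculation gives

$$
\begin{aligned}
\mathcal B^\epsilon\Phi-\mathcal H\phi&=(h+\sigma_1^*\nabla_x)(\epsilon\chi_1+\epsilon^2\chi_2)+\epsilon g_1^*\nabla_z\chi_2,\\
\mathcal G^\epsilon\Phi-\mathcal G^\dagger\phi&=\sum_\gamma c_\gamma D^\gamma(\phi-J\phi)+\epsilon(\mathcal G_S\chi_1+\mathcal G_I\chi_2)+\epsilon^2\mathcal G_S\chi_2 .
\end{aligned}
$$

Apply Lemma 3.2 together with $|\phi-J\phi|_2\lesssim\epsilon|\phi|_3$ and $|J\phi|_j+\epsilon|J\phi|_{j+1}\lesssim|\phi|_j$. ∎

Below, $O(c)$ denotes a term whose $L^p$ norm is $\lesssim c$ for every $p$. By Lemmas 3.1 and 3.3, $\rho_t(\mathsf w)=O(1)$.

### 5.3 The Pathwise Rate

*Proof of Theorem 2.1(iii).* Condition (C) allows a fluctuation of $\nu_x(h)$ that is common to all $x$. We first divide it out.

Let $Z'$ be the frozen process with parameter $0$ on the fast timescale. It is driven by $Y$ and an independent copy of $W$, and it starts independently with law $\mu_0$. Define

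$$\theta_t=\mathbb E[h(0,Z_t')-\bar h(0)\mid\mathcal Y],\qquad\vartheta_t=\mathbb E[Rh(0,Z_t')\mid\mathcal Y],\qquad\hat\rho=\rho\Big/\mathcal E\Big(\int\theta\cdot dY\Big).$$

The process $\theta$ is bounded, $\vartheta=O(1)$, and

$$d\vartheta=-\epsilon^{-2}\theta\,dt+O(\epsilon^{-1})\,dY.\tag{5.5}$$

If $g_1=0$, then $\theta=\vartheta=0$ and $\hat\rho=\rho$. By (2.2),

$$d\hat\rho(\Phi)=\hat\rho(\mathcal G^\epsilon\Phi)\,dt+\big(\hat\rho(\mathcal B^\epsilon\Phi)-\theta\hat\rho(\Phi)\big)\cdot(dY-\theta\,dt).\tag{5.6}$$

The triple $(X,(Z,Z'),Y)$ is again a system of the form (1.1) that satisfies our assumptions. Its new component of $f_I$ is $g_1(0,z')h(x,z)$. By (C), Lemma 3.5 applies in this system to

$$\Sigma_1-\bar\Sigma_1\qquad\text{and}\qquad h(x,z)-\bar h(x)-h(0,z')+\bar h(0).$$

Since $Z'$ is independent of $(X,Z,D)$ given $\mathcal Y$, we obtain

$$\hat\rho_t(\mathcal H\phi)-\theta_t\hat\rho_t(\phi)=\hat\rho_t(\mathcal B\phi)+O(\delta_\epsilon(t)|\phi|_2).$$

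Together with Lemma 5.3 and (5.6), this gives

$$d\hat\rho(\Phi[\phi])=\big(\hat\rho(\mathcal G^\dagger\phi)-\theta\cdot\hat\rho(\mathcal B\phi)+O(\delta_\epsilon|\phi|_3)\big)dt+\big(\hat\rho(\mathcal B\phi)+O(\delta_\epsilon|\phi|_2)\big)\cdot dY .$$

One more corrector removes the term containing $\theta$. Equation (5.6) gives $d\hat\rho(\mathcal B\phi)=O(\epsilon^{-1}|\phi|_3)\,dt+O(|\phi|_2)\,dY$. By (5.5) and the product rule,

$$d\big(\epsilon^2\vartheta\cdot\hat\rho(\mathcal B\phi)\big)=\big(-\theta\cdot\hat\rho(\mathcal B\phi)+O(\epsilon|\phi|_3)\big)dt+O(\epsilon|\phi|_2)\,dY .$$

Set

$$\eta(\phi)=\hat\rho(\Phi[\phi])-\epsilon^2\vartheta\cdot\hat\rho(\mathcal B\phi),\qquad\text{so that }\eta(\phi)-\hat\rho(\phi)=O(\epsilon|\phi|_1).$$

Then $\xi=\eta-\rho^0$ satisfies the hypotheses of Lemma 5.2 with $\delta=C\delta_\epsilon$ and $\delta_0=C\epsilon$. Hence $\xi_t(\varphi)=O(\epsilon\|\varphi\|_{C_b^4})$, and

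$$\sup_t\|\hat\rho_t(\varphi)-\rho_t^0(\varphi)\|_p\lesssim\epsilon\|\varphi\|_{C_b^4}.\tag{5.7}$$

For the supremum in time, insert the bounds for $\xi_t(\mathcal G^\dagger\varphi)$ and $\xi_t(\mathcal B\varphi)$ into (5.2). The Burkholder inequality gives $\|\sup_t|\xi_t(\varphi)|\|_p\lesssim\epsilon\|\varphi\|_{C_b^6}$. In addition,

$$|\eta_t(\varphi)-\hat\rho_t(\varphi)|\lesssim\epsilon\|\varphi\|_{C_b^1}(1+|\vartheta_t|)\,\hat\rho_t(\langle z\rangle^q).$$

By Lemma 3.1, the supremum over $t$ of $(1+|\vartheta_t|)\hat\rho_t(\langle z\rangle^q)$ is $O(\epsilon^{-\kappa})$. If $g_1=0$, it is $O(1)$ by conditional Cauchy–Schwarz and the conditional bound in Lemma 3.1(a).

Finally,

$$\pi_t^{\epsilon,x}(\varphi)-\pi_t^0(\varphi)=\frac{(\hat\rho_t-\rho_t^0)(\varphi)-\pi_t^0(\varphi)\,(\hat\rho_t-\rho_t^0)(1)}{\hat\rho_t(1)} .$$

Both $\sup_t1/\hat\rho_t(1)$ and $D_T$ are $O(1)$, so Hölder's inequality proves (2.5) and (2.6). The bounds for $\mathsf d$ follow by taking $\varphi(x)=e^{iy\cdot x}$ and applying Minkowski's inequality in $y$. ∎

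### 5.4 The Rate in Law

*Proof of Theorem 2.1(iv).* By (2.1) and Lemma 3.2, the covariance kernel of $x\mapsto\nu_x(H)$ is of class $C_b^{10}$. This map is therefore five times differentiable in mean square, with bounded continuous derivatives. Thus the coefficients of $(\mathcal B^{(j)})_j$ are $\ell^2$-valued $C_b^5$ functions.

Fix $t$. Let $v=(v^0,\dots,v^l)$ solve

$$v_s=(1,\varphi)+\int_s^t\mathcal G^\dagger v_r\,dr+\sum_j\int_s^t\mathcal B^{(j)}v_r\cdot\overleftarrow{d\widetilde Y}^{(j)}_r,$$

where the Brownian motions $\widetilde Y^{(j)}$ are independent of everything else. By Theorem 5.1 and (5.1), $v$ is continuous in $\mathcal C^3$ and $\sup_s|v_s|_3=O(1)$.

We will differentiate expectations along a diagonal. For $F$ with bounded derivatives of orders one to four, consider $(s,s')\mapsto\mathbb EF(\rho_s^\infty(v_{s'}))$. By independence, Itô's formula applies in each variable separately and gives continuous partial derivatives. By (2.4), these cancel when $s=s'$. Hence

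$$\rho_0^\infty(v_0)\quad\text{has the law of}\quad(\rho_t^\infty(1),\rho_t^\infty(\varphi)).\tag{5.8}$$

The same argument on $[s,t]$ shows that $v_s^0(x)$ has the law of $\rho_{t-s}^\infty(1)$ started from the point $x$. It is therefore positive, with negative moments bounded uniformly in $s$ and $x$. Jensen's inequality and independence give $1/\rho_s(v_s^0)=O(1)$.

*Choice of $F$.* Since $\varphi$ is bounded, we may assume that $G$ has compact support. Choose a smooth $\chi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put

$$F(y_0,y)=\chi_0(y_0/\sqrt\epsilon)\,y_0\,G(y/y_0).$$

Then $|D^iF|\lesssim y_0^{1-i}\mathbf 1_{\{y_0\ge\sqrt\epsilon\}}$ for $1\le i\le4$.

In this proof let $\eta_s(\phi)=\rho_s(\Phi[\phi])$. By Lemma 5.3, the event $|\eta_s(v_s^0)-\rho_s(v_s^0)|>\sqrt\epsilon$ has probability smaller than any power of $\epsilon$. Outside this event, $\eta_s(v_s^0)\ge\sqrt\epsilon$ implies $\eta_s(v_s^0)\ge\rho_s(v_s^0)/2$. Thus

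$$D^iF(\eta_s(v_s))=O(1),\qquad1\le i\le4.\tag{5.9}$$

*The main term.* By (2.2) and Lemma 5.3,

$$d\eta(\phi)=\big(\eta(\mathcal G^\dagger\phi)+O(\epsilon|\phi|_3)\big)dt+\big(\rho(\mathcal H\phi)+O(\epsilon|\phi|_2)\big)\cdot dY .$$

Differentiating along the diagonal as above, the terms containing $\mathcal G^\dagger$ cancel. Using (5.9), we are left with

$$\frac d{ds}\mathbb EF(\eta_s(v_s))=\tfrac12\mathbb E\big[D^2F(\eta_s(v_s)):\rho_s^{\otimes2}(\Theta[v_s])\big]+O(\epsilon),\tag{5.10}$$

where

$$\Theta[v]^{ii'}=\mathcal Hv^i(x,z)\cdot\mathcal Hv^{i'}(x',z')-\sum_j\mathcal B^{(j)}v^i(x)\cdot\mathcal B^{(j)}v^{i'}(x').$$

Each entry has the form $\sum_{|\gamma|,|\gamma'|\le1}c_{\gamma\gamma'}D^\gamma v^i(x)D^{\gamma'}v^{i'}(x')$. The coefficients $c_{\gamma\gamma'}$ are in $\mathcal P^2$ and, by (2.1), are centered for $\mu_{x,x'}$.

*A two-point corrector.* Define $\Psi[v]$ by replacing each $c_{\gamma\gamma'}$ with its Poisson solution for the two-point motion. For fixed $v$, the product rule and (2.2) give

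$$d\rho^{\otimes2}(\Psi[v])=\big(-\epsilon^{-2}\rho^{\otimes2}(\Theta[v])+O(\epsilon^{-1}|v|_3^2)\big)dt+O(\epsilon^{-1}|v|_3^2)\,dY .$$

Put

$$K(s,s')=\tfrac12\epsilon^2\,\mathbb E\big[D^2F(\eta_s(v_{s'})):\rho_s^{\otimes2}(\Psi[v_{s'}])\big].$$

Apply Itô's formula in each variable and use (5.9). On the diagonal, $K$ and $\partial_{s'}K$ are $O(\epsilon^2)$, while $\partial_sK$ equals the negative of the main term in (5.10) up to $O(\epsilon)$. Integrating over $[0,t]$, we get

$$\mathbb EF(\eta_t(v_t))=\mathbb EF(\eta_0(v_0))+O(\epsilon).$$

The function $F$ is Lipschitz uniformly in $\epsilon$, so $\eta$ may be replaced by $\rho$ on both sides. By (5.8),

$$\mathbb EF(\rho_t(1),\rho_t(\varphi))=\mathbb EF(\rho_t^\infty(1),\rho_t^\infty(\varphi))+O(\epsilon).$$

Removing the cutoff $\chi_0$ costs $O(\epsilon)$, because both total masses have bounded negative moments. Without the cutoff, the two sides are the expectations in the statement. ∎

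## 6. Remarks on Sharpness

All processes in the examples are scalar.

### 6.1 The Averaged Filter Can Be the Wrong Limit

Let $X$ be constant in time, and let

$$dZ=-\epsilon^{-2}Z\,dt+\epsilon^{-1}(dW+\varrho\,dB),\qquad h(x,z)=\sin x\,\sin z .$$

Then $\bar h=0$, so $\pi_t^0$ equals the prior at all times. Given $B$, the stationary frozen process has law $N(\varrho\zeta,\frac12)$ at time zero, where $\zeta=\int_{-\infty}^0e^s\,dB_s$. Hence

$$\nu_x(h)=e^{-1/4}\sin x\,\sin(\varrho\zeta).$$

For every $\varrho\ne0$, condition (C) fails. The true limit learns about $X$ through one additional channel, with

$$h^{(1)}(x)=c\sin x,\qquad c^2=\tfrac12e^{-1/2}\big(1-e^{-\varrho^2}\big).$$

### 6.2 The Pathwise Rate Is Optimal

In the same example take $\varrho=0$. Let $X_0$ be uniform on $\{0,\pi/2\}$, and let $Z$ be independent of $X_0$ and stationary. With $\ell_t=\mathbb E[\mathcal E(\int\sin Z\,dY)_t\mid\mathcal Y]$, we have $\rho_t(\sin)=\ell_t/2$ and $\rho_t(1)=(1+\ell_t)/2$. Therefore

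$$\mathbb E_{\mathbb Q^\epsilon}\big|\pi_t^{\epsilon,x}(\sin)-\pi_t^0(\sin)\big|=\tfrac14\|\ell_t-1\|_1 .$$

The second Wiener chaos of $\ell_t$ has kernel

$$\mathbb E[\sin Z_r\sin Z_s]=e^{-1/2}\sinh\big(\tfrac12e^{-|s-r|/\epsilon^2}\big).$$

For fixed $t>0$, it follows that $\|\ell_t-1\|_2\ge c_t\epsilon$. By (5.7), $\|\ell_t-1\|_4\lesssim\epsilon$. Hölder's inequality gives

$$\|\ell_t-1\|_1\ge\|\ell_t-1\|_2^3\,/\,\|\ell_t-1\|_4^2\ge c_t'\,\epsilon .$$

So (2.5) is optimal even without an intermediate scale, correlation or initial layer.

### 6.3 The Supremum in Time and the Rate in Law

Take $h=0$, $X_0=0$, $Z_0=1$, and

$$dX=\epsilon^{-1}Z\,dt,\qquad dZ=-\epsilon^{-2}Z\,dt+\epsilon^{-1}(dW+dB).$$

Here $u=z$ and $\Sigma_0=\Sigma_1=1$. Thus (C) holds and $\pi_t^0=N(Y_t,t)$. Since $X_t=W_t+Y_t-\epsilon(Z_t-1)$,

$$\pi_t^{\epsilon,x}=N\big(Y_t-\epsilon\zeta_t+\epsilon(1-e^{-t/\epsilon^2}),\ t+O(\epsilon^2)\big),\qquad\zeta_t=\epsilon^{-1}\int_0^te^{-(t-s)/\epsilon^2}dY_s .$$

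The supremum of the Ornstein–Uhlenbeck process $\zeta$ on $[0,T]$ is of order $\sqrt{\log(1/\epsilon)}$. Testing against $e^{ix}$ shows that (2.6) can fail with $\kappa=0$ when $g_1\ne0$.

For fixed $t>0$ we also have $\mathbb E\,\pi_t^{\epsilon,x}(\sin)=\epsilon e^{-t}+o(\epsilon)$, whereas $\mathbb E\,\pi_t^\infty(\sin)=0$. The rate in part (iv) is therefore optimal too.

We do not claim that the numbers of derivatives in parts (iii) and (iv) are minimal. Unbounded sensor functions, degenerate $g_0$ and infinite time horizons are not covered.
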